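\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,parskip,float,algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\tdw}{tdw}
\DeclareMathOperator{\cgap}{cgap}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ms}{ms}
\DeclareMathOperator{\MS}{MS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for the Structure of $(\min,+)$ Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\min,+)$ convolution of short sequences is close to convex along every arithmetic progression. Zhou (2026) made this precise in two modular convexity theorems. If all factors have degree at most $k$, then every residue class of the product has convex gap at most $k$. Moreover, the moduli for which all residue classes of all such products are convex are exactly the multiples of $\lcm(1,\ldots,k)$.

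We prove both theorems in full from one pigeonhole lemma and one elementary inequality. The argument is the same for every $k$, and it needs no analysis of small cases and no numerical checks.

We also give a short proof of Zhou's bound for Multiple-Sequence $(\min,+)$ Convolution. All entries of the convolution of $k$ sequences of degree at most $n$ are computed with high probability in time
$$O\left(kn^2\sqrt{\min(k,n)\log(kn)}\,\log(2+k/n)\right).$$
The algorithm does not use the isolation lemma, and it saves a logarithmic factor when $k=O(n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

For sequences $a$ and $b$ with entries in $\mathbb R\cup\{\infty\}$, the $(\min,+)$ convolution is given by
$$(a\otimes b)_t=\min_{s}\,(a_s+b_{t-s}).$$
If sequences are read as coefficient lists, this is the multiplication of tropical polynomials.

Three lines of work on this operation form our background. The first concerns arbitrary inputs, for which Alman and Vassilevska Williams \cite{av26} recently broke the quadratic barrier. The second exploits convex or nearly convex inputs \cite{akmsw87,bc23}. The third concerns products of many short sequences, which arise from knapsack problems with small weights \cite{prw21,hx24,paw26,vau26}.

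Zhou \cite{zho26} connected the last two through the \textit{tropical decomposition width} $\tdw(A)$, the least $k$ such that $A$ is a product of factors of degree at most $k$. The core results of that paper say that small width forces convexity on residue classes. Their statements are uniform in the width, but the proof treats large and small widths by different methods. This suggests a question:
\begin{center}
\textit{Is there one short reason for modular convexity that works for every width?}
\end{center}
We give such a reason. We then simplify the principal algorithm of \cite{zho26} as well. No result of that paper is used in our proofs.

\subsection{Modular Convexity for Bounded Tropical Decomposition Width}

Let $\MS_d(A)$ consist of the $d$ polynomials obtained by reading the coefficients of $A$ along a residue class modulo $d$. The convex gap $\cgap$ measures how far a polynomial is from convex; see Section \ref{sec:pre}. Our main contribution is a new proof of the following two results, which are Theorems 1.1 and 1.2 of \cite{zho26}.

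\begin{theorem}[first modular convexity theorem]
\label{thm:first}
If $A$ is a tropical polynomial and $d$ is a positive integer, then all $B\in\MS_d(A)$ satisfy $\cgap(B)\le\tdw(A)$.
\end{theorem}

\begin{theorem}[second modular convexity theorem]
\label{thm:second}
For positive integers $k$ and $L$, the following are equivalent:
\begin{itemize}
\item[(1)] $\lcm(1,\ldots,k)$ divides $L$;
\item[(2)] whenever $\tdw(A)\le k$, all members of $\MS_L(A)$ are convex.
\end{itemize}
\end{theorem}

As in \cite{zho26}, we exchange coordinates between two optimal solutions. The difficulty lies in the additive statement that supplies the exchange: if $\lcm(1,\ldots,k)\mid L$, then integers that are at most $k$ and sum to one of $2L,3L,\ldots$ have a subfamily with sum $L$.

Zhou selects a frequent value $p$, approaches the target by blocks of $p$ equal numbers, and finishes with copies of $p$. Such blocks may leave $p-1$ copies of each value unused, a loss of order $k^3$. That proof therefore relies on $\lcm(1,\ldots,k)\ge k^3$. This inequality is derived for $k\ge18$, checked numerically for $7\le k\le17$, and false for $2\le k\le6$. The small widths require a second greedy construction and a case-by-case combination of inequalities \cite[Lemmas 3.14 and 3.16--3.18]{zho26}. For positive summands, the additive statement is also the combinatorial content of a projective normality theorem of Colmenarejo, Galuppi and Micha{\l}ek \cite[Theorem 2.19]{cgm20}, whose proof uses the normality of dilated lattice polytopes.

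We keep Zhou's idea of finishing with copies of $p$, but we start from the whole family and delete blocks of \emph{mixed} values. The total is divisible by $p$, so a block can always be deleted and nothing is left over. The size of $L$ now only has to guarantee $k-1$ equal terms, and the divisors $k,k-1,k-2$ of $L$ do this for every $k$. The second construction, the cases and the numerical checks all disappear. The same deletion lemma gives Theorem \ref{thm:first}, and it handles negative summands directly.

Forming mixed blocks by the pigeonhole principle is a classical device. It solves the olympiad version of the additive statement, which has $k!$ in place of $L$, and Vaughn's lemma on hitting a progression \cite[Section 2.3]{vau26} is a close relative of our Lemma \ref{lem:window}. We also recall the case $k=4$, $L=12$ of Theorem \ref{thm:second} as programming-contest folklore.

\subsection{Multiple-Sequence $(\min,+)$ Convolution}

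Zhou computes all entries of a product of $k$ sequences of degree at most $n$ in randomized time $O(kn^2\sqrt{\min(k,n)}\log^{1.5}(kn))$ \cite[Theorem 1.5]{zho26}. We prove a slightly stronger statement.

\begin{theorem}
\label{thm:multi}
A randomized algorithm computes, with high probability, all entries of the $(\min,+)$ convolution of $k$ sequences of degree at most $n$ in time
$$O\left(kn^2\sqrt{\min(k,n)\log(kn)}\,\log(2+k/n)\right).$$
\end{theorem}

Both algorithms split the inputs at random and merge the two halves by searching a short window for each entry. In \cite{zho26} the window is centered at the witness found for the previous entry, which may itself depend on the random split. This dependence is removed there by the isolation lemma and a lexicographic semiring, and correctness is then propagated from entry to entry. We center the window at a greedy solution that is fixed before the split. Each entry can then be analyzed on its own, and ties do not matter.

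The ingredients are known. The greedy solutions come from the linear relaxation of Multiple-Choice Knapsack \cite{sz79}, and they serve as reference points for a single target in \cite{paw26,zho26,vau26}. Lemma \ref{lem:prox} is the usual proximity argument \cite{ew20,prw21,paw26,zho26}. Random splitting or shuffling is used to shorten tables in \cite{bc23,hx24}. The closest work is that of Vaughn \cite{vau26}, who combines a greedy solution with a random tree to compute one prescribed entry. Our observation is that one greedy sweep supplies the windows for all entries.

\section{Preliminaries}
\label{sec:pre}

\subsection*{Notations}

We write $[N]=\{1,\ldots,N\}$ and $\mathbb N=\{0,1,\ldots\}$. Logarithms have base $2$. For a vector $x$ and a set $I$ of its coordinates, put $x(I)=\sum_{i\in I}x_i$.

\subsection*{Definitions}

The notions below are those of \cite{zho26}.

\begin{definition}[tropical polynomial and decomposition width]
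A \textit{tropical polynomial}, or \textit{tropical sequence}, is a sequence $A=(a_0,a_1,\ldots)$ in $\mathbb R\cup\{\infty\}$ with finitely many finite entries. Its \textit{degree} is the last index of a finite entry. The polynomial with no finite entry is denoted by $\infty$, and entries at negative indices are read as $\infty$. The width $\tdw(A)$ is the least $k\ge0$ for which $A$ is a $\otimes$-product of polynomials of degree at most $k$, with $\tdw(\infty)=0$.
\end{definition}

\begin{definition}[residue classes]
For $0\le r<d$, let $\ms_{d,r}(A)=(a_r,a_{r+d},a_{r+2d},\ldots)$. These $d$ polynomials form the multiset $\MS_d(A)$.
\end{definition}

\begin{definition}[convex gap]
Indices $u<z<v$ form a \textit{convex triplet} of $B=(b_0,b_1,\ldots)$ if
$$(v-u)b_z\le(v-z)b_u+(z-u)b_v.$$
The \textit{convex gap} $\cgap(B)$ is the least integer $q\ge0$ such that every pair $0\le u<v\le\deg B$ with $v-u>q$ extends to a convex triplet $(u,z,v)$, with $\cgap(\infty)=0$. We call $B$ \textit{convex} if $\cgap(B)\le1$.
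\end{definition}

\begin{definition}[solution]
Fix a product $c=\bigotimes_{i\in S}a^{(i)}$. A vector $x\in\mathbb N^S$ has \textit{weight} $x(S)$ and \textit{cost} $\sum_{i\in S}a^{(i)}_{x_i}$, so $c_t$ is the least cost of a vector of weight $t$. If $c_t<\infty$, a vector attaining it is a \textit{solution for $t$}. Every solution satisfies $0\le x_i\le\deg a^{(i)}$.
\end{definition}

\subsection*{Computational Model}

Section \ref{sec:alg} uses the restricted Real RAM of \cite{zho26}. Real values are only added, subtracted, compared, and multiplied by integers at most $n$ when slopes are compared. High probability means probability at least $1-(kn)^{-\gamma}$ for an arbitrary fixed $\gamma>0$.

\section{Structure of Polynomials of Bounded Width}
\label{sec:structure}

\subsection{Two Additive Lemmas}

In both lemmas the integers may be zero or negative.

\begin{lemma}
\label{lem:window}
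Let $k,p$ be positive integers, and let $M\ge0$ be a multiple of $p$. Let $(\delta_i)_{i\in R}$ be a finite family of integers, each at most $k$, whose sum is a multiple of $p$ greater than $M-kp$. Then some $I\subseteq R$ satisfies
$$\delta(I)\in\{M,\ M-p,\ \ldots,\ M-(k-1)p\}.$$
\end{lemma}

\begin{proof}
Choose a smallest set $I\subseteq R$ with $p\mid\delta(I)$ and $\delta(I)>M-kp$. One exists because $R$ has both properties. It suffices to show that $\delta(I)\le M$.

Suppose that $\delta(I)>M$. Then $I$ is nonempty, and it has a nonempty subset $J$ with $|J|\le p$ and $p\mid\delta(J)$. Indeed, if $|I|\le p$, take $J=I$. Otherwise list $p$ elements of $I$; two of the $p+1$ prefix sums agree modulo $p$, and we take the elements between them. Since $\delta(J)\le kp$, the smaller set $I\setminus J$ still has both properties, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:split}
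Let $k,L$ be positive integers with $\lcm(1,\ldots,k)\mid L$. Let $\delta_1,\ldots,\delta_N$ be integers, each at most $k$, with sum $cL$ for an integer $c\ge2$. Then $\delta(I)=L$ for some $I\subseteq[N]$.
\end{lemma}

\begin{proof}
Consecutive integers are coprime and $\gcd(k,k-2)\le2$, so $L\ge k(k-1)$ and $L\ge k(k-1)(k-2)/2$. (A bound with a zero factor is trivial.) Adding the two bounds gives
$$2L\ \ge\ \frac{k^3-k^2}{2}\ >\ \frac{k^3-k^2-2k}{2}\ =\ (k-2)(1+2+\cdots+k).$$
The positive $\delta_i$ sum to at least $2L$, so some value $p\in[k]$ occurs at least $k-1$ times.

Set aside $k-1$ copies of $p$. Since $p\mid L$, the remaining sum $cL-(k-1)p$ is a multiple of $p$ greater than $L-kp$. By Lemma \ref{lem:window} with $M=L$, some of the remaining terms sum to $L-jp$ with $0\le j\le k-1$. Add $j$ of the copies that were set aside.
\end{proof}

\subsection{The Modular Convexity Theorems}

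The next theorem contains Theorem \ref{thm:first} and the implication $(1)\Rightarrow(2)$ of Theorem \ref{thm:second}. The only case it omits is the bound for $\tdw(A)=0$, where every $B\in\MS_d(A)$ is $\infty$ or has degree $0$, so that $\cgap(B)=0$.

\begin{theorem}
\label{thm:both}
Let $k,d$ be positive integers. Put $q=1$ if $\lcm(1,\ldots,k)\mid d$, and $q=k$ otherwise. If $\tdw(A)\le k$ and $B\in\MS_d(A)$, then $\cgap(B)\le q$.
\end{theorem}

\begin{proof}
Let $B=\ms_{d,r}(A)$, and take indices $u,v$ with $v-u>q$. If $b_u$ or $b_v$ is infinite, then $(u,u+1,v)$ is a convex triplet. Otherwise, write $A$ as a product of factors of degree at most $k$, and let $x$ and $y$ be solutions for $r+ud$ and $r+vd$.

The entries of $\delta=y-x$ are at most $k$ and sum to $(v-u)d$. Hence there are a set $I$ and an integer $h$ with
$$\delta(I)=hd,\qquad 1\le h\le q.$$
This follows from Lemma \ref{lem:split} with $L=d$ if $\lcm(1,\ldots,k)\mid d$, and from Lemma \ref{lem:window} with $p=d$ and $M=kd$ otherwise.

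Swap $x_i$ and $y_i$ for all $i\in I$. The new vectors have weights $r+(u+h)d$ and $r+(v-h)d$, and their total cost is unchanged. If $\ell$ is the affine function with $\ell(u)=b_u$ and $\ell(v)=b_v$, we obtain
$$b_{u+h}+b_{v-h}\ \le\ b_u+b_v\ =\ \ell(u+h)+\ell(v-h).$$
Thus $b_z\le\ell(z)$ for some $z\in\{u+h,v-h\}$. Since $1\le h<v-u$, we have $u<z<v$, and $(u,z,v)$ is a convex triplet.
\end{proof}

For the converse we use essentially the example of \cite{zho26}.

\begin{proof}[Proof of Theorem \ref{thm:second}, $(2)\Rightarrow(1)$]
Suppose that some $p\in[k]$ does not divide $L$. Let $A$ be the $L$-th power of the polynomial that has coefficient $0$ at indices $0$ and $p$, and $\infty$ elsewhere. Then $\tdw(A)\le k$, and $a_t$ is finite exactly for $t\in\{0,p,\ldots,Lp\}$. Put $h=p/\gcd(p,L)\ge2$. The polynomial $\ms_{L,0}(A)$ is finite at $0$ and $h$ and infinite strictly between them. Its convex gap is therefore at least $h$, so it is not convex.
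\end{proof}

\section{Algorithm for Multiple-Sequence $(\min,+)$ Convolution}
\label{sec:alg}

This section is independent of Section \ref{sec:structure}. The input consists of sequences $a^{(1)},\ldots,a^{(k)}$ of degree at most $n$, where $n\ge1$. If one of them is $\infty$, so is the answer, and we exclude this case. By adding copies of the neutral sequence $(0)$, we may assume that $k\ge2$ is a power of two. For nonempty $S\subseteq[k]$, write $c^S=\bigotimes_{i\in S}a^{(i)}$, and let $T_S$ be the integer interval from the first to the last finite entry of $c^S$.

\subsection{Greedy Anchors}

For each $i$, take the lower convex hull of the finite points $(j,a^{(i)}_j)$. Its edges have strictly increasing slopes and horizontal lengths in $[n]$. We compute these hulls in linear time \cite{and79} and sort all their edges once by slope, breaking ties arbitrarily.

\begin{definition}[anchor]
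The \textit{sweep} of $S$ maintains a vector $g\in\mathbb N^S$. Initially $g_i$ is the index of the leftmost vertex of hull $i$. The edges of the hulls in $S$ are then processed in sorted order, and an edge of hull $i$ moves $g_i$ to its right endpoint. For $t\in T_S$, the \textit{anchor} $g^t$ is the last vector of the sweep with weight at most $t$.
\end{definition}

The weight runs from $\min T_S$ to $\max T_S$ in steps of at most $n$, so
\begin{equation}
\label{eq:weight}
t-n<g^t(S)\le t.
\end{equation}
When the sweep is at $g^t$, choose a real number $\lambda$ that is at least every processed slope and at most every unprocessed slope. The line of slope $\lambda$ through the current vertex of a hull supports that hull. Hence
\begin{equation}
\label{eq:support}
a^{(i)}_j\ \ge\ a^{(i)}_{g^t_i}+\lambda\,(j-g^t_i)\qquad\text{for all }i\in S\text{ and }j\in\mathbb N.
\end{equation}

\begin{lemma}[proximity]
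\label{lem:prox}
If $c^S_t<\infty$, then some solution for $t$ differs from $g^t$ in fewer than $2n$ coordinates.
\end{lemma}

\begin{proof}
Let $x$ be a solution for $t$ that differs from $g^t$ in as few coordinates as possible. Turn $g^t$ into $x$ by switching these coordinates one at a time. Choose a switch that raises the weight when the current weight is at most $t$, and one that lowers it otherwise. Such a switch exists because the remaining changes are nonzero and lead to weight $t$. Each switch changes the weight by at most $n$, so by \eqref{eq:weight} the weight stays among the $2n$ integers of $(t-n,t+n]$.

If there are at least $2n$ switches, some weight occurs twice. The coordinates switched in between form a nonempty set $J$ with $x(J)=g^t(J)$. Resetting $x$ to $g^t$ on $J$ preserves its weight, and summing \eqref{eq:support} over $i\in J$ with $j=x_i$ shows that the cost does not increase. This contradicts the choice of $x$.
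\end{proof}

\subsection{Random Halving}

We need the following standard tail bound.

\begin{lemma}[Hoeffding's inequality, \cite{hoe63}, Theorem 2]
\label{lem:hoeffding}
Let $\varepsilon_1,\ldots,\varepsilon_N$ be independent uniform signs. If $V,\theta>0$ and the real numbers $z_1,\ldots,z_N$ satisfy $\sum_j z_j^2\le V$, then
$$\Pr\Bigl[\,\Bigl|\sum_j\varepsilon_jz_j\Bigr|\ge\theta\Bigr]\le2\exp\left(-\frac{\theta^2}{2V}\right).$$
\end{lemma}

Fix $\gamma>0$, and set
$$\Lambda=(\gamma+4)\log(kn),\qquad U_m=n+\left\lceil n\sqrt{2\Lambda\min(m,2n)}\right\rceil.$$
The algorithm returns $\textsc{Solve}([k])$.

\begin{algorithm}[H]
\caption{$\textsc{Solve}(S)$}
\begin{algorithmic}[1]
\REQUIRE A set $S\subseteq[k]$ whose size $m$ is a power of two
\ENSURE The sequence $c^S$, with high probability
\IF{$S=\{i\}$}
\RETURN $a^{(i)}$
\ENDIF
\STATE Pair up the elements of $S$, and form $I$ by choosing one element of each pair with an independent fair coin
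\STATE $u\leftarrow\textsc{Solve}(I)$,\quad $v\leftarrow\textsc{Solve}(S\setminus I)$
\STATE Run the sweep of $S$, recording $g^t(I)$ for every $t\in T_S$
\FOR{$t\in T_S$}
\STATE $c_t\leftarrow\min\{u_s+v_{t-s}\ :\ |s-g^t(I)|\le U_m\}$
\ENDFOR
\RETURN $c$, with $c_t=\infty$ for $t\notin T_S$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We treat correctness first and the running time second.

\textbf{Part 1.} Consider a call with $m\ge2$, and condition on its argument $S$. For each $t$ with $c^S_t<\infty$, fix a solution $x^t$ as in Lemma \ref{lem:prox}. Neither $x^t$ nor $g^t$ depends on the coins of this call. Say that the call is \textit{good} if $|x^t(I)-g^t(I)|\le U_m$ for all such $t$.

Fix $t$ and put $\delta=x^t-g^t$. The coins give independent uniform signs $\varepsilon_{ij}$ with
$$\delta(I)=\frac{\delta(S)}2+\sum_{\text{pairs }(i,j)}\varepsilon_{ij}\,\frac{\delta_i-\delta_j}2.$$
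Here $0\le\delta(S)<n$ by \eqref{eq:weight}. The sum has at most $\min(m,2n)$ nonzero terms, each of absolute value at most $n$. Lemma \ref{lem:hoeffding} with $V=n^2\min(m,2n)$ and $\theta=U_m-n$ gives
$$\Pr\bigl[\,|\delta(I)|>U_m\bigr]\le2e^{-\Lambda}\le2(kn)^{-\gamma-4}.$$
There are fewer than $k$ calls with $m\ge2$, and each has at most $2kn$ targets. By a union bound, all of them are good except with probability at most $4(kn)^{-\gamma-2}\le(kn)^{-\gamma}$.

On this event, every call returns $c^S$, by induction on $m$. Indeed, suppose that $u=c^I$ and $v=c^{S\setminus I}$. Then every candidate $u_s+v_{t-s}$ is at least $c^S_t$. If $c^S_t$ is finite, the index $s=x^t(I)$ lies in the window, and its candidate is at most the cost of $x^t$, which is $c^S_t$.

\textbf{Part 2.} A call of size $m$ has at most $mn$ edges, and it obtains them in sorted order by filtering its parent's list. Its sweep only needs to maintain the two numbers $g(S)$ and $g(I)$. Apart from recursion, the call therefore takes $O(mnU_m)$ time. The $k/m$ calls of size $m$ together take
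$$O\left(kn^2\sqrt{\min(m,n)\log(kn)}\right)$$
time. These bounds grow geometrically over the powers of two $m\le\min(k,n)$, and there are $O(\log(2+k/n))$ further sizes. Summing gives the stated bound. It also covers the $O(kn\log(kn))$ time for computing and sorting the edges, because $\log(kn)=\log(k/n)+2\log n$.
\end{proof}

\section*{Open Problems}

Two questions are suggested by the proofs.
\begin{itemize}
\item Given $k$ and $d$, how large can $\cgap(B)$ be when $B\in\MS_d(A)$ and $\tdw(A)\le k$? The example in Section \ref{sec:structure} gives the lower bound $\max_{p\in[k]}p/\gcd(p,d)$. Theorem \ref{thm:both} matches it when $\gcd(k,d)=1$ or $\lcm(1,\ldots,k)\mid d$. Is it always the exact value?
\item The coins in Section \ref{sec:alg} serve only to balance the unknown vectors $x^t-g^t$. Can a balanced split be found deterministically in comparable time?
\end{itemize}

\section*{AI Disclosure}

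This paper was written by an AI model. Its proofs have not been refereed or formally verified.

\end{document}
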